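\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\ug}{\underline{\mathfrak g}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\crit}{crit}

\begin{document}

\title[$G$-invariant Szeg\H{o} kernels by a saddle point argument]
{$G$-invariant Szeg\H{o} kernels and CR reduction by a saddle point argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act on a compact CR manifold with non-degenerate
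Levi form. Hsiao and Huang proved that the $G$-invariant Szeg\H{o} projection on
$(0,q)$ forms is a complex Fourier integral operator, singular only over the zero
set of the moment map. We derive this from the description of the ordinary
Szeg\H{o} kernel by calculus alone, with no adapted coordinates, no preparation
theorem and no further Fourier integral operator theory. The same argument gives
the expansion of the Fourier components for a transversal CR $S^1$ action.
That quantization commutes with reduction for large weights then follows
from two applications of Schur's test.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $(X,T^{1,0}X)$ be a compact connected orientable CR manifold of dimension
$2n+1$, $n\geq1$. The Szeg\H{o} projection $S^{(q)}$ projects $L^2_{(0,q)}(X)$
orthogonally onto the kernel of the Kohn Laplacian $\Box^{(q)}_b$. Its
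singularities were described by Boutet de Monvel and Sj\"ostrand \cite{BS} for
functions on strictly pseudoconvex boundaries, and by Hsiao \cite{H} for forms
when the Levi form is non-degenerate.

Hsiao and Huang \cite{HH} obtained the corresponding description for the part of
$S^{(q)}$ that is invariant under a compact group. For positive line bundles,
invariant kernels had been studied by Paoletti \cite{P03,P08}, Charles \cite{C}
and Ma and Zhang \cite{MZ}. The Fourier integral operator approach of \cite{HH}
was developed further by Hsiao, Ma and Marinescu \cite{HMM}, whose results are in
turn the analytic input of the recent isomorphism theorem \cite{HHMM}. The purpose
of this paper is to give short and elementary proofs of the main results of
\cite{HH}.

We first fix the setting. Let $HX=\Re T^{1,0}X$, with complex structure $J$, and
let $\omega_0$ be a real $1$-form with kernel $HX$. The Levi form is
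$\mathcal L(Z,\ol W)=-\frac1{2i}d\omega_0(Z,\ol W)$. Let $G$ be a compact connected
Lie group of dimension $d$ acting on $X$. The moment map $\mu:X\to\mathfrak g^*$
is given by $\langle\mu,v\rangle=\omega_0(v_X)$, where $v_X$ is the vector field
of $v\in\mathfrak g$.

\begin{ass}\label{a:basic}
The Levi form is non-degenerate, with $n_-$ negative and $n_+$ positive
eigenvalues. The group $G$ preserves $\omega_0$ and $J$, and acts freely on
$Y:=\mu^{-1}(0)$.
\end{ass}

Define $T$ by $\omega_0(T)=-1$ and $d\omega_0(T,\cdot)=0$. Fix a $G$-invariant
Riemannian metric $\langle\cdot|\cdot\rangle$ for which $J$ is an isometry and $T$
is a unit normal to $HX$. Its Hermitian extension defines the $L^2$ spaces and
(the Gaffney extension of) $\Box_b^{(q)}$. Let $S^{(q)}_G$ be the orthogonal
projection onto $(\operatorname{Ker}\Box^{(q)}_b)^G$. Put
\[
D(x,y)=d(Gx,y)+d(x,Y)+d(y,Y),\qquad \Sigma=\{D=0\}\subset Y\times Y .
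\]
The main theorem is the following.

\begin{theorem}\label{t:main}
Suppose that $\Box^{(q)}_b$ has closed range. The kernel $S_G^{(q)}(x,y)$ is smooth
outside $\Sigma$, and is smooth everywhere if $q\notin\{n_-,n_+\}$. Each point of
$Y$ has a $G$-invariant open neighborhood $U$ on which
\[
S^{(q)}_G\equiv S^G_-+S^G_+,\qquad
S^G_\pm(x,y)=\int_0^\infty e^{it\Phi_\pm(x,y)}a_\pm(x,y,t)\,dt .
\]
The operators $S^G_\pm:\Omega_0^{0,q}(U)\to\Omega^{0,q}(U)$ are continuous, and
$a_\pm\sim\sum_{j\ge0}a^j_\pm t^{n-\frac d2-j}$ are classical symbols. If
$q\ne n_\pm$ then $a_\pm=0$, and if $q=n_\pm$ then $a^0_\pm(x,x)\neq0$ on $U$. We
have $\Phi_+=-\ol\Phi_-$, and $\Phi=\Phi_-\in C^\infty(U\times U)$ is
$G$-invariant in each variable and satisfies
\begin{gather}
d_x\Phi(x,x)=-d_y\Phi(x,x)=-\omega_0(x),\qquad x\in Y\cap U,\label{e:dPhi}\\
\Im\Phi\asymp D^2,\qquad \abs\Phi\lesssim D\qquad\text{on }U\times U.\label{e:ImPhi}
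\end{gather}
\end{theorem}

Define a symmetric operator $\cR$ and a positive definite quadratic form $Q$ on
$HX$ by
\[
\langle\cR u|u'\rangle=d\omega_0(Ju,u'),\qquad
Q(u)=\tfrac14\langle\,\abs{\cR}u\,|\,u\,\rangle .
\]
If $W_1,\dots,W_n$ is an orthonormal basis of $T_x^{1,0}X$ with
$\mathcal L(W_j,\ol W_k)=\mu_j\delta_{jk}$, then
$Q\bigl(\sum(u_jW_j+\ol u_j\ol W_j)\bigr)=\sum\abs{\mu_j}\abs{u_j}^2$. Put
$\det\mathcal L_x=\prod\mu_j$. Let $\cN^\pm_x\subset T_x^{*0,n_\pm}X$ be the line
spanned by the wedge product of the covectors dual to those $\ol W_j$ with
$\pm\mu_j>0$, and let $\tau_x^\pm$ be the orthogonal projection onto it. For
$x\in Y$, the tangent space $\ug_x$ of the orbit $Gx$ lies in $H_xX$. Let $R_x$ and
$B_x$ be the compressions of $\cR$ and $\abs\cR$ to $\ug_x$, and let
$V_{\rm eff}(x)$ be the volume of $Gx$.

\begin{theorem}\label{t:lead}
If $q=n_\pm$ and $x\in Y\cap U$, then
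\begin{equation}\label{e:lead}
a^0_\pm(x,x)=\frac{2^{d-1}\pi^{-n-1+\frac d2}}{V_{\rm eff}(x)}\,
(\det B_x)^{-\frac12}\,\abs{\det\mathcal L_x}\,\tau^\pm_x .
\end{equation}
\end{theorem}

Next we add a circle action.

\begin{ass}\label{a:circle}
The field $T$ generates an $S^1$ action $e^{i\theta}$ which preserves $J$ and the
metric and commutes with $G$, and $G\times S^1$ acts freely on $Y$.
\end{ass}

Then $\Box_b^{(q)}$ has closed range, by \cite[Theorem 1.12]{HM} and the comment
after it. Let $S^{(q)}_{G,m}$ be the orthogonal projection onto
\[
H^q_{b,m}(X)^G=\{u\in(\operatorname{Ker}\Box_b^{(q)})^G;\ Tu=imu\}.
\]
Define $D_1$ in the same way as $D$, with $G\times S^1$ in place of $G$.

\begin{theorem}\label{t:fourier}
As $m\to+\infty$, $S^{(q)}_{G,m}(x,y)=O(m^{-\infty})$ on $\{D_1>0\}$, and on all of
$X\times X$ if $q\neq n_-$. If $q=n_-$, each point of $Y$ has a $G$-invariant open
neighborhood $U$ on which
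\[
S^{(q)}_{G,m}(x,y)=e^{im\Psi(x,y)}b(x,y,m)+O(m^{-\infty}),\qquad
b\sim\sum_{j\geq0}b_j\,m^{n-\frac d2-j},
\]
with $b_0(x,x)=a^0_-(x,x)$ for $x\in Y\cap U$. The phase $\Psi$ is smooth and
$G$-invariant in each variable, satisfies \eqref{e:dPhi}, and vanishes exactly on
$\Sigma$. Moreover $\Im\Psi\asymp D_1^2$, and for small $\theta,\theta'$,
\begin{equation}\label{e:equiv}
\Psi(e^{i\theta}x,e^{i\theta'}y)=\Psi(x,y)+\theta-\theta'.
\end{equation}
\end{theorem}

The next condition is imposed throughout \cite{HH}. We need it only for the
reduction. Write $HY=HX\cap TY$.

\begin{ass}\label{a:metric}
Along $Y$, $\ug$ is orthogonal to $HY\cap JHY$.
\end{ass}

Under this assumption $R_x$ is invertible. Let $r$ be the number of its negative
eigenvalues, which we take to be constant on $Y$, as in \cite{HH}. The quotient
$\pi:Y\to Y_G=Y/G$ is a non-degenerate CR manifold whose Levi form has $n_--r$
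negative eigenvalues (Section~\ref{s:linear}). Let $\hat\cN$ be the line bundle
$\cN^-$ of $Y_G$, and let $S^{(q-r)}_{Y_G,m}$ be the orthogonal projection onto
$H^{q-r}_{b,m}(Y_G)$.

\begin{theorem}\label{t:iso}
Let $q=n_-$. Under the three assumptions above,
\[
\dim H^q_{b,m}(X)^G=\dim H^{q-r}_{b,m}(Y_G)\qquad\text{for large }m.
\]
If $A:\cN^-|_Y\to\pi^*\hat\cN$ is any $G\times S^1$-equivariant isomorphism of line
bundles, then
\[
\sigma_m:H^q_{b,m}(X)^G\to H^{q-r}_{b,m}(Y_G),\qquad
\sigma_mu=m^{-\frac d4}S^{(q-r)}_{Y_G,m}\bigl(A\tau^-u|_Y\bigr),
\]
is an isomorphism for large $m$.
\end{theorem}

The map of \cite[Theorem 1.9]{HH} is the case $A=f\hat p$, in the notation used there.

\begin{remark}
Like \cite{P03,HH}, we start by averaging the Szeg\H{o} kernel over $G$. To evaluate
the average, \cite{HH} builds coordinates adapted to the action, the moment map and
the CR structure, and re-expands the Szeg\H{o} phase in them. It then uses the
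Malgrange preparation theorem and three results of Melin and Sj\"ostrand
\cite{MS}: equivalence of phases, complex stationary phase, and the lower bound for
the critical value.

Two observations replace these steps. First, the integrand \emph{decays} like a
Gaussian along the orbits. So the real part of the exponent is convex in real
directions and concave in imaginary directions, and a single translation of the
contour gives both the expansion and the positivity of $\Phi$
(Lemma~\ref{l:saddle}). Second, the real part of the Szeg\H{o} phase is
$\int_x^y\omega_0$ to second order. So Stokes' formula for a triangle gives the
Hessian of $\Phi$ in any chart.

For Theorem~\ref{t:iso}, \cite{HH} proves a uniqueness theorem for phases and two
composition theorems, and estimates high powers of an error operator. We use the
identity $(S^{(q)}_{G,m})^2=S^{(q)}_{G,m}$ instead, and never compose two
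oscillatory kernels.
\end{remark}

\subsection{The phases $\Phi$ and $\Psi$ to second order}

Let $J'=J\,\cR\abs\cR^{-1}$ be the complex structure obtained by reversing $J$ in
the negative directions, a device found in \cite{BeS}. For $p\in Y$ we shall see that
\begin{equation}\label{e:split}
T_pX=\ug_p\oplus J'\ug_p\oplus H'_p\oplus\R T,
\end{equation}
where the first three summands form a $Q$-orthogonal decomposition of $H_pX$. Write
$\alpha^g,\alpha^\nu,\alpha^h$ for the first three components of $\alpha\in T_pX$,
and put
\[
M(\alpha,\beta)=\tfrac12d\omega_0(\alpha+\beta,\alpha^g-\beta^g)
+iQ(\alpha^h-\beta^h)+2iQ(\alpha^\nu)+2iQ(\beta^\nu).
\]
For positive line bundles, this splitting and the resulting Gaussian appear in
\cite{P08,MZ}. In an arbitrary chart, let
$\ell(x,y)=\langle\omega_0(\frac{x+y}2),y-x\rangle$.

\begin{theorem}\label{t:phase}
Let $p\in Y\cap U$, $\alpha=x-p$ and $\beta=y-p$. Modulo
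$O(\abs\alpha^3+\abs\beta^3)$, locally uniformly in $p$,
\begin{align}
\Phi(x,y)&=\ell(x,y)+M(\alpha,\beta)+\omega_0(\beta-\alpha)\,k(\alpha,\beta),
\label{e:jetPhi}\\
\Psi(x,y)&=\ell(x,y)+M(\alpha,\beta),\label{e:jetPsi}
\end{align}
where $k=k_p$ is a linear form with $k(\alpha,\beta)=\ol{k(\beta,\alpha)}$.
\end{theorem}

\begin{remark}\label{r:coord}
This contains the formulas of \cite[Theorems 1.11 and 1.12]{HH}. In the coordinates
used there, the first three summands of \eqref{e:split} are spanned by
$\partial_1,\dots,\partial_d$, by $\partial_{d+1},\dots,\partial_{2d}$ and by
$\partial_{2d+1},\dots,\partial_{2n}$. Also $\partial_{2n+1}\in T_pY$, the form $Q$
is diagonal with entries $\abs{\mu_j}$, and
\begin{align*}
\omega_0={}&(1+O(\abs x))dx_{2n+1}+\sum_{j\le d}4\mu_jx_{d+j}dx_j
+\sum_{j>d}2\mu_j(x_{2j}dx_{2j-1}-x_{2j-1}dx_{2j})\\
&+\sum_{j=d+1}^{2n}b_jx_{2n+1}dx_j+O(\abs x^2),\qquad b_j\in\R.
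\end{align*}
Put $z_j=x_{2j-1}+ix_{2j}$ and $w_j=y_{2j-1}+iy_{2j}$. Then \eqref{e:jetPhi} reads
\begin{align*}
\Phi={}&y_{2n+1}-x_{2n+1}+2i\sum_{j\le d}\abs{\mu_j}(x_{d+j}^2+y_{d+j}^2)
+\sum_{j=d+1}^{2n}b_j(y_jy_{2n+1}-x_jx_{2n+1})\\
&+i\sum_{j>d}\bigl(\abs{\mu_j}\abs{z_j-w_j}^2+\mu_j(\ol z_jw_j-z_j\ol w_j)\bigr)
+(x_{2n+1}-y_{2n+1})f+O(\abs{(x,y)}^3),
\end{align*}
with $f$ linear. It suffices to check this on the hyperplane $x_{2n+1}=y_{2n+1}$.
There the first term of $M$ cancels the contribution of the first sum in $\omega_0$
to $\ell$, and the remaining terms are the ones displayed. The symmetry of
\eqref{e:jetPhi} gives $f(x,y)=\ol{f(y,x)}$. The same applies to $\Psi$.
\end{remark}

\begin{remark}\label{r:compare}
Theorems~\ref{t:main}, \ref{t:lead} and \ref{t:fourier} are
\cite[Theorems 1.5, 1.6 and 1.8]{HH}, with $U$ small as in the proofs there. Three
points in those statements need adjusting.
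\begin{enumerate}
\item The upper bound $\abs\Phi+\Im\Phi\lesssim D^2$ printed there contradicts
\eqref{e:dPhi}, as one sees by moving $y$ in the direction $T$. It holds with
$\abs\Phi^2$ in place of $\abs\Phi$. This bound and all the other bounds stated
there for $\Phi$ follow from \eqref{e:ImPhi}.
\item Being $G$-invariant, $\Psi$ vanishes on $\Sigma$ and not only on the diagonal
of $Y$.
\item The leading coefficient is written there with $\abs{\det R_x}$ in place of
$\det B_x$. The orthonormal frames of \cite{HH} presuppose that $\ug$, $J\ug$ and
$HY\cap JHY$ are mutually orthogonal, and then $B_x=\abs{R_x}$
(Section~\ref{s:linear}). The same holds if the Levi form is definite. In general
$B_x$ is needed. For example, let $n=d=2$, and suppose that in a basis
$\frac12(\xi_j-iJ\xi_j)$, $\xi_j\in\ug_x$, the Levi form is $\operatorname{diag}(1,-1)$
and the metric is
$\left(\begin{smallmatrix}1&i\varepsilon\\-i\varepsilon&1\end{smallmatrix}\right)$.
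Then $\abs{\det R_x}=4$, while $\det B_x=4/(1-\varepsilon^2)$.
\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{Notations}
We write $f\lesssim g$ if $f\leq Cg$ for some constant $C$, and $f\asymp g$ if also
$g\lesssim f$. The sign $\equiv$ means equality modulo smooth kernels. A classical
symbol of order $s$ is a smooth function $a(w,t)\sim\sum_{j\geq0}a^j(w)t^{s-j}$, where
the expansion as $t\to\infty$ is locally uniform in $w$ and may be differentiated.
We take symbols to vanish for $t\le1$. Estimates $O(t^{-\infty})$ are locally
uniform and include all derivatives in $w$. We write $O_3$ for a term vanishing to
third order at the base point, jointly in all variables. If $P$ is a quadratic
polynomial whose Hessian in $v$ is invertible, $\crit_vP$ is its value at its
complex critical point in $v$. In expressions such as $S^{(q)}(x,gy)$, the fibers at
$y$ and $gy$ are identified by the action.

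\subsection{Linear algebra along $Y$ and CR reduction}\label{s:linear}
If a vector field $V$ preserves $\omega_0$, Cartan's formula gives
\begin{equation}\label{e:cartan}
d(\omega_0(V))=d\omega_0(\cdot,V).
\end{equation}
Let $p\in Y$, and identify $\mathfrak g$ with $\ug=\ug_p\subset H_pX$. Since
$d\omega_0$ is non-degenerate on $H_pX$, \eqref{e:cartan} shows that $\mu$ is a
submersion at $p$ and that $T_pY=\{u;\ d\omega_0(u,\ug)=0\}$. As $Y$ is invariant,
$d\omega_0(\ug,\ug)=0$.

The operator $\cR$ commutes with $J$, because $J$ preserves $d\omega_0$ on $HX$. So
$J'$ is a complex structure preserving $Q$, and the bilinear form of $Q$ is
\begin{equation}\label{e:QJ}
Q(u,u')=\tfrac14d\omega_0(J'u,u').
\end{equation}
Hence $\ug$ and $J'\ug$ are $Q$-orthogonal. Their sum has the same orthogonal
complement $H'$ in $H_pX$ for $Q$ and for $d\omega_0$. This proves \eqref{e:split},
and shows that $T_pY=\ug\oplus H'\oplus\R T$.

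Now suppose that Assumption~\ref{a:metric} holds. The space $HY\cap JHY$ is the
$d\omega_0$-orthogonal of $E=\ug+J\ug$ in $HX$, and by assumption it is also
orthogonal to $E$ for the metric. So $H_pX=E\oplus(HY\cap JHY)$, and $\cR$ and $J'$
preserve both summands. It follows that
\[
E=\ug\oplus J'\ug=\ug\oplus J\ug,\qquad H'=HY\cap JHY .
\]
Since $d\omega_0(J\ug,J\ug)=0$, the form $\langle\cR\cdot|\cdot\rangle$ on
$E\cong\ug\otimes\C$ is the Hermitian extension of $\langle R_p\cdot|\cdot\rangle$.
Thus $R_p$ is invertible, and the Levi form has $r$ negative eigenvalues on $E$. If
moreover $\ug\perp J\ug$, then $\cR$ preserves $\ug$, so that $J'\ug=J\ug$ and
$B_p=\abs{R_p}$.

The bundle $T^{1,0}X\cap\C TY$ is involutive and $G$-invariant. Its real part $H'$
meets $\ug$ in $0$, so it descends to a CR structure on $Y_G$. The form
$\omega_0|_Y$ descends too. We give $Y_G$ the metric of $H'\oplus\R T$. The Levi
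form and the form $Q$ of $Y_G$ are then the restrictions to $H'$ of those of $X$.

\subsection{The function $\ell$}\label{s:ell}
Suppose that $F(x,y)=-F(y,x)$ and $d_yF(x,x)=\omega_0(x)$. At fixed midpoint $F$ is
odd in $y-x$, so
\begin{equation}\label{e:odd}
F(x,y)=\ell(x,y)+O(\abs{x-y}^3).
\end{equation}
This holds for any $1$-form. So, modulo $O(\abs{x-y}^3)$, $\ell$ is independent of
the chart, is compatible with pull-back by smooth maps, and equals the integral of
$\omega_0$ over the segment $[x,y]$. Stokes' formula for a triangle gives
\begin{equation}\label{e:stokes}
\ell(x,z)=\ell(x,y)+\ell(y,z)-\tfrac12d\omega_0(y-x,z-y)+O_3 .
\end{equation}
Let $V$ be $v_X$ or $\theta T$, with $v$ or $\theta$ small, and let $e^V$ be its
time-one flow. Put $\alpha=x-p$ and $\beta=y-p$. Since $\omega_0(V)$ is constant along
the flow, \eqref{e:cartan} gives
\[
\ell(y,e^Vy)=\omega_0(V)(y)+O_3=\omega_0(V)(p)+d\omega_0(\beta,V)+O_3 .
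\]
Taking $z=e^Vy$ in \eqref{e:stokes}, we obtain
\begin{equation}\label{e:move}
\ell(x,e^Vy)=\ell(x,y)+\omega_0(V)(p)+\tfrac12d\omega_0(\alpha+\beta,V)+O_3 .
\end{equation}

\subsection{A saddle point lemma}
The following is a special case of the stationary phase formula of \cite{MS}, and
the use of almost analytic extensions comes from there. The positivity of the
Hessian allows a short direct proof.

\begin{lemma}\label{l:saddle}
Let $f(v,w)$ be smooth near $(0,w_0)\in\R^d\times\R^N$, with $\Re f\geq0$,
$f_v(0,w_0)=0$ and $\Re f_{vv}(0,w_0)>0$. There are arbitrarily small neighborhoods
$V$ of $0$ and $W$ of $w_0$, and $F\in C^\infty(W)$, with the following properties.
\begin{enumerate}
\item[(a)] If $a(v,w,t)$ is a classical symbol of order $s$, supported for $v$ in a
compact subset of $V$, then there is a classical symbol $b$ of order $s-\frac d2$
such that
\[
\int e^{-tf(v,w)}a(v,w,t)\,dv=e^{-tF(w)}b(w,t)+O(t^{-\infty}).
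\]
\item[(b)] $\Re F(w)\gtrsim\inf_{v\in V}\bigl(\Re f(v,w)+\abs{f_v(v,w)}^2\bigr)$.
\item[(c)] Suppose that $w_1\in W$ and $f_v(0,w_1)=0$, and let $P$ be the second
order Taylor polynomial of $f$ at $(0,w_1)$. Then $F=\crit_vP+O(\abs{w-w_1}^3)$ and
\[
b^0(w_1)=a^0(0,w_1)\int e^{-\frac12\langle f_{vv}(0,w_1)u,u\rangle}du .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Borel's lemma, extend $f$ smoothly to $z=v+iv'\in\C^d$, with Taylor series
$\sum_\gamma\partial_v^\gamma f\,(iv')^\gamma/\gamma!$ in $v'$. Then
$\partial_{\ol z}f$ vanishes to infinite order at $v'=0$. The matrix $f_{vv}(0,w_0)$
is invertible. By the implicit function theorem, the equation $f_v(z,w)=0$ has a
unique small solution $z=h(w)=\xi(w)+i\eta(w)$, and $h$ is smooth. Put
$F(w)=f(h(w),w)$.

At $(0,w_0)$ the function $\rho=\Re f$ has $\rho_{vv}=-\rho_{v'v'}>0$. So if $V$ is a
small ball and $W$ is small, then $h(W)\subset V+iV$, and on $V+iV$ the function
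$\rho$ is uniformly convex in $v$ and uniformly concave in $v'$. At $h$ we have
$\rho_v=0$ and $\rho_{v'}=O(\abs\eta^\infty)$. After shrinking $W$, and omitting $w$
from the notation, we get
\begin{equation}\label{e:saddle}
\rho(v+i\eta)\geq\rho(h)+c\abs{v-\xi}^2,\qquad
\rho(h)\geq\rho(\xi)+c\abs\eta^2 .
\end{equation}
Since $\abs{f_v(\xi)}=\abs{f_v(\xi)-f_v(h)}\lesssim\abs\eta$, this proves (b). By
concavity, \eqref{e:saddle} and the sign of $\rho$ at real points, we also have
\begin{equation}\label{e:path}
\rho(v+i\lambda\eta)\geq(1-\lambda)\rho(v)+\lambda\rho(v+i\eta)
\geq c\abs{\lambda\eta}^2,\qquad 0\le\lambda\le1 .
\end{equation}

In (a) we may assume that $a$ is independent of $t$. The general case follows by
asymptotic summation, because derivatives of order $j$ of $e^{-tf}$ (for real $v$)
and of $e^{-tF}$ are $O(t^j)$. Extend $a$ in the same way as $f$, keeping its support
in $v$, and put $K=e^{-tf}a$. Since $\int\partial_vK\,dv=0$,
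\[
\frac d{d\lambda}\int K(v+i\lambda\eta)\,dv
=-2i\int\eta\cdot(\partial_{\ol z}K)(v+i\lambda\eta)\,dv .
\]
By \eqref{e:path}, the last integrand is
$O\bigl(t\abs{\lambda\eta}^{2j}e^{-ct\abs{\lambda\eta}^2}\bigr)=O(t^{1-j})$ for every
$j$. Each derivative in $w$ costs at most a factor $t$. So, up to $O(t^{-\infty})$,
we may integrate over $\R^d+i\eta$ instead of $\R^d$. With
$\varepsilon=t^{-1/2}$, the new integral is
$e^{-tF(w)}\varepsilon^dI(\varepsilon,w)$, where
\[
I(\varepsilon,w)=\int e^{-(f(h+\varepsilon u)-f(h))/\varepsilon^2}\,
a(h+\varepsilon u)\,du .
\]
Since $f_v(h)=0$, the exponent is smooth across $\varepsilon=0$. By
\eqref{e:saddle}, every derivative of the integrand in $(\varepsilon,w)$ is bounded
by a polynomial in $u$ times $e^{-c\abs u^2}$. Hence $I$ is smooth. It is even in
$\varepsilon$, so its Taylor expansion at $\varepsilon=0$ gives (a).

In (c) we have $h(w_1)=0$, and the formula for $b^0$ is the value $I(0,w_1)$. The
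Taylor polynomial of the extended $f$ is $P(z,w)$. So $h(w)$ differs from the
critical point of $P(\cdot,w)$ by $O(\abs{w-w_1}^2)$, which gives the formula for $F$.
\end{proof}

\section{Asymptotics of the $G$-invariant Szeg\H{o} kernel}

\subsection{The ordinary Szeg\H{o} kernel}
As in \cite{HH}, the starting point is the following result, in which no group
appears. See \cite[Part I, Theorems 1.2 and 1.5, Proposition 1.8]{H}, and \cite{BS}
for strictly pseudoconvex boundaries.

\begin{theorem}\label{t:szego}
Suppose that the Levi form is non-degenerate and that $\Box_b^{(q)}$ has closed
range. Then $S^{(q)}(x,y)$ is smooth off the diagonal, and locally
\[
S^{(q)}\equiv S_-+S_+,\qquad
S_\pm(x,y)=\int_0^\infty e^{it\varphi_\pm(x,y)}s_\pm(x,y,t)\,dt .
\]
If $q\neq n_\pm$ then $s_\pm=0$. Otherwise $s_\pm$ is classical of order $n$, with
$s^0_\pm(x,x)=\frac12\pi^{-n-1}\abs{\det\mathcal L_x}\tau_x^\pm$. We have
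$\varphi_+=-\ol\varphi_-$, and the smooth function $\varphi=\varphi_-$ satisfies
\begin{gather*}
\Im\varphi\geq0,\qquad\varphi(x,x)=0,\qquad d_y\varphi(x,x)=\omega_0(x),\qquad
\varphi(x,y)=-\ol{\varphi(y,x)},\\
\Im\varphi(x,y)=\hat Q_x(y-x)+O(\abs{x-y}^3),
\end{gather*}
where $\hat Q_x$ is a quadratic form on $T_xX$ that equals $Q$ on $H_xX$.
\end{theorem}

\begin{lemma}\label{l:positive}
In Theorem~\ref{t:szego} we may assume that $\Im\varphi(x,y)\gtrsim\abs{x-y}^2$.
\end{lemma}

\begin{proof}
Put $\varphi_\lambda=\varphi+i\lambda\varphi^2$ for $0\le\lambda\le1$. Near the
diagonal, $\Im\varphi_\lambda\geq0$. The function $\varphi_1$ has all the properties
listed for $\varphi$, with $\hat Q$ replaced by $\hat Q+\omega_0^2$. This form is
positive definite, since $\hat Q\geq0$ and $\hat Q$ is positive on $\ker\omega_0$.
Taylor's formula in $\lambda$ gives
\[
e^{it\varphi}=\sum_{j<N}\frac{(t\varphi^2)^j}{j!}e^{it\varphi_1}
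+(t\varphi^2)^N\int_0^1\frac{\lambda^{N-1}}{(N-1)!}e^{it\varphi_\lambda}d\lambda .
\]
Insert this in $S_-$. Since
$\varphi e^{it\varphi_\lambda}=-i(1+i\lambda\varphi)^{-1}\partial_te^{it\varphi_\lambda}$,
each factor $\varphi$ lowers the order of the symbol by one after an integration by
parts in $t$. So the $j$th term has phase $\varphi_1$ and a classical symbol of order
$n-j$, and the remainder is of class $C^{N-n-2}$. An asymptotic sum of these symbols
represents $S_-$ with phase $\varphi_1$ and the same leading term. For $S_+$, take
complex conjugates.
\end{proof}

From now on $\varphi$ is chosen in this way. With $dg$ the Haar probability measure,
\begin{equation}\label{e:average}
S_G^{(q)}(x,y)=\int_GS^{(q)}(x,gy)\,dg .
\end{equation}
In particular, $S_G^{(q)}$ is smoothing if $q\notin\{n_-,n_+\}$.

\subsection{The kernel near $\Sigma$}\label{s:near}
Fix $p_0\in Y$. Let $N$ be a small disc through $p_0$, transversal to the orbit, such
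that the action gives a diffeomorphism $G\times N\to U:=GN$. For $x,y\in N$ and small
$v\in\mathfrak g$,
\begin{equation}\label{e:slice}
D(x,y)\asymp\abs{x-y}+\abs{\mu(x)},\qquad d(x,e^vy)\asymp\abs{x-y}+\abs v .
\end{equation}
The kernel \eqref{e:average} is equivariant in each variable. It therefore suffices
to compute it on $N\times N$, and then to extend the phase by invariance and the
symbol by equivariance. The oscillatory integrals can be restricted to $N\times N$
because $\omega_0|_{TN}\neq0$.

For $x,y\in N$, the integrand in \eqref{e:average} is singular only at $g=e$. Modulo
a smooth kernel, the contribution of $S_-$ is thus
\begin{equation}\label{e:int}
\int_0^\infty\!\!\int e^{it\varphi(x,e^vy)}s_-(x,e^vy,t)\chi(v)\,dv\,dt ,
\end{equation}
where $\chi$ has small support and $\chi(v)dv=dg$ near $v=0$. The contribution of
$S_+$ is treated by complex conjugation, which gives $\Phi_+=-\ol\Phi_-$.

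Let $p\in N\cap Y$, $\alpha=x-p$ and $\beta=y-p$. By \eqref{e:odd},
$\Re\varphi=\ell+O_3$. So \eqref{e:move} gives
\begin{equation}\label{e:key}
\varphi(x,e^vy)=\ell(x,y)+\tfrac12d\omega_0(\alpha+\beta,v)
+i\hat Q_p(\beta-\alpha+v)+O_3 .
\end{equation}
In particular $f(v,x,y):=-i\varphi(x,e^vy)$ satisfies
$f(v,p,p)=Q(v)+O(\abs v^3)$. Apply Lemma~\ref{l:saddle} with $w=(x,y)$, shrinking
$N$ as needed, and put $\Phi=iF$. By part (a), the integral \eqref{e:int} equals
$\int_0^\infty e^{it\Phi}a_-\,dt$ modulo a smooth kernel, where $a_-$ is classical of
order $n-\frac d2$.

\smallskip
\noindent\emph{The estimates.}
We have $f_v=-i\mu(x)+O(\abs{x-y}+\abs v)$. By Lemma~\ref{l:positive} and
\eqref{e:slice}, $\Re f\gtrsim\abs{x-y}^2+\abs v^2$. Hence
$\Re f+\abs{f_v}^2\gtrsim D^2$, and part (b) gives $\Im\Phi\gtrsim D^2$. By part (c)
and \eqref{e:key}, $\Phi$ agrees with $\ell$ to first order at each point $(p,p)$,
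$p\in N\cap Y$. This gives \eqref{e:dPhi} and the upper bounds in \eqref{e:ImPhi}.
For small $N$ we have $d_y\Phi\ne0$, and integration by parts in $y$ shows that
$S^G_\pm$ maps $\Omega_0^{0,q}(U)$ continuously into $\Omega^{0,q}(U)$.

\smallskip
\noindent\emph{The leading term.}
The map $g\mapsto gp$ carries $dg$ to the Riemannian measure of the orbit divided by
$V_{\rm eff}(p)$. So part (c) gives
\[
a_-^0(p,p)=\frac{s^0_-(p,p)}{V_{\rm eff}(p)}\int_{\ug_p}e^{-Q(u)}du
=\frac{s^0_-(p,p)}{V_{\rm eff}(p)}\,(4\pi)^{\frac d2}(\det B_p)^{-\frac12}.
\]
This is \eqref{e:lead}. By continuity, $a^0_-(x,x)\neq0$ on $U$ if $q=n_-$ and $N$ is
small.

\smallskip
\noindent\emph{The second order terms.}
By part (c) and \eqref{e:key}, on $N\times N$ we have
\begin{equation}\label{e:crit}
\Phi=\ell+C+O_3,\qquad
C(\alpha,\beta)=\crit_v\Bigl[\tfrac12d\omega_0(\alpha+\beta,v)
+i\hat Q_p(\beta-\alpha+v)\Bigr].
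\end{equation}
Let $u\in\ug$. The substitutions $v\mapsto-\ol v$ and $v\mapsto v-u$ show that
\[
C(\alpha,\beta)=-\ol{C(\beta,\alpha)},\qquad
C(\alpha,\beta+u)=C(\alpha,\beta)-\tfrac12d\omega_0(\alpha+\beta,u).
\]
By \eqref{e:move}, $\ell+C$ is therefore $G$-invariant modulo $O_3$ in each variable.
So \eqref{e:crit} holds in a full neighborhood of $(p,p)$.

Suppose that $\beta-\alpha\in H_pX$, so that $\hat Q_p$ may be replaced by $Q$. Write
$\alpha^\nu+\beta^\nu=J'\gamma$ with $\gamma\in\ug$. By \eqref{e:QJ},
$\frac12d\omega_0(\alpha+\beta,v)=2Q(\gamma,v)$. Replacing $v$ by
$v+\alpha^g-\beta^g$, we find
\[
C=\tfrac12d\omega_0(\alpha+\beta,\alpha^g-\beta^g)+iQ(\alpha^h-\beta^h)
+iQ(\alpha^\nu-\beta^\nu)+\crit_v\bigl[2Q(\gamma,v)+iQ(v)\bigr].
\]
The last critical point is $v=i\gamma$, and the critical value is
$iQ(\gamma)=iQ(\alpha^\nu+\beta^\nu)$. By the parallelogram law, $C=M$ on the
hyperplane $\omega_0(\beta-\alpha)=0$. Hence $C-M=\omega_0(\beta-\alpha)k$ with $k$
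linear, and the symmetry of $C$ and $M$ gives
$k(\alpha,\beta)=\ol{k(\beta,\alpha)}$. This proves \eqref{e:jetPhi} for
$p\in N\cap Y$, and by invariance for $p\in U\cap Y$.

\subsection{The kernel away from $\Sigma$}
Let $(x_0,y_0)\notin\Sigma$ and $g_0\in G$. If $g_0y_0\neq x_0$, the integrand of
\eqref{e:average} is smooth near $(x_0,y_0,g_0)$. If $g_0y_0=x_0$, then
$x_0\notin Y$, and the differential of $v\mapsto\varphi(x_0,e^vg_0y_0)$ at $0$ is
$\mu(x_0)\neq0$. After a cutoff near $g_0$, integration by parts in $v$ makes the
$v$-integral $O(t^{-\infty})$ near $(x_0,y_0)$, for both $S_-$ and $S_+$. A partition
of unity on $G$ now shows that $S^{(q)}_G$ is smooth near $(x_0,y_0)$. This completes
the proofs of Theorems~\ref{t:main} and~\ref{t:lead}. \qed

\section{The Fourier components for an $S^1$ action}

We prove Theorem~\ref{t:fourier} and \eqref{e:jetPsi}. We have
\[
S^{(q)}_{G,m}(x,y)=\frac1{2\pi}\int_{-\pi}^{\pi}
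S^{(q)}_G(x,e^{i\theta}y)e^{im\theta}d\theta .
\]
Where $D_1>0$, the integrand is smooth and the integral is $O(m^{-\infty})$. By
equivariance it remains to consider $x,y$ in a small disc $N_1$ through a point of
$Y$, such that $G\times S^1\times N_1\to X$ is a diffeomorphism onto an open set. The
integrand is then singular only at $\theta=0$. Insert a cutoff $\chi(\theta)$ and
replace $t$ by $mt$. Up to $O(m^{-\infty})$, we get the sum of the two integrals
\[
\frac m{2\pi}\int_0^\infty\!\!\int
e^{im(t\Phi_\pm(x,e^{i\theta}y)+\theta)}a_\pm(x,e^{i\theta}y,mt)\chi(\theta)
\,d\theta\,dt .
\]
By \eqref{e:dPhi},
\begin{equation}\label{e:dtheta}
\partial_\theta\Phi_\pm(x,e^{i\theta}y)=\pm1+O(\abs\theta+D_1(x,y)).
\end{equation}
Fix $\delta>0$, and take $N_1$ and the support of $\chi$ small. The
$\theta$-derivative of $t\Phi_\pm+\theta$ then has modulus $\gtrsim1+t$, except for
the sign $-$ when $\abs{t-1}<\delta$. Integration by parts in $\theta$ shows that the
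$+$ term is $O(m^{-\infty})$, which settles the case $q\neq n_-$. It also lets us
insert in the $-$ term a cutoff supported in $\abs{t-1}<2\delta$.

Put $t=1+s$ and $f=-i(t\Phi(x,e^{i\theta}y)+\theta)$. Let $p\in N_1\cap Y$. The
function $M$ does not involve the $T$-components of $\alpha$ and $\beta$, so
\eqref{e:jetPhi} and \eqref{e:move} give
\begin{equation}\label{e:ftheta}
if=\ell(x,y)+M(\alpha,\beta)
+\bigl(\omega_0(\beta-\alpha)-\theta\bigr)\bigl(s+k(\alpha,\beta+\theta T)\bigr)+O_3 .
\end{equation}
By \eqref{e:ImPhi}, $\Re f\gtrsim\theta^2+D_1^2$. So at $x=y=p$ we have
$f=i\theta s+\kappa\theta^2+O_3$ with $\Re\kappa>0$.

Apply Lemma~\ref{l:saddle} in $\theta$, with parameters $(s,x,y)$ and large parameter
$m$. By part (b) and \eqref{e:dtheta}, the new exponent $F_1$ satisfies
$\Re F_1\gtrsim s^2+D_1^2$. By part (c),
$F_1(s,p,p)=s^2/(4\kappa)+O(\abs s^3)$. If $\delta$ is small, we may therefore apply
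the lemma again, in $s$. The result is $e^{im\Psi}b+O(m^{-\infty})$, where $b$ is
classical of order $n-\frac d2$ and $\Im\Psi\gtrsim D_1^2$. Moreover,
\[
b_0(p,p)=\frac{a^0_-(p,p)}{2\pi}\int e^{-\kappa\theta^2}d\theta
\int e^{-s^2/(4\kappa)}ds=a_-^0(p,p).
\]
At the critical point in $(\theta,s)$ of the right side of \eqref{e:ftheta}, we have
$\theta=\omega_0(\beta-\alpha)$. So part (c) gives \eqref{e:jetPsi} on
$N_1\times N_1$, and hence also $\Im\Psi\lesssim D_1^2$.

Finally, let $U=\{ge^{i\theta}x;\ g\in G,\ \abs\theta<\delta,\ x\in N_1\}$. Extend $b$
to $U\times U$ by equivariance, and $\Psi$ by $G$-invariance and \eqref{e:equiv}. By
\eqref{e:move}, $\ell+M$ transforms in the same way modulo $O_3$, so
\eqref{e:jetPsi} holds on $U$. It implies \eqref{e:dPhi} for $\Psi$. If
$\Psi(x,y)=0$, then $D_1(x,y)=0$, and \eqref{e:equiv} forces $(x,y)\in\Sigma$. The
converse is clear. \qed

\section{The proof of Theorem~\ref{t:iso}}

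Write $P=S^{(q)}_{G,m}$, $\Pi=S^{(q-r)}_{Y_G,m}$ and $\tau=\tau^-$. Theorems
\ref{t:fourier} and \ref{t:phase} describe $P$. Applied with the trivial group to
the components of $Y_G$, they also describe $\Pi$. If $\dim Y_G=1$, the same
description holds because $\Pi(z,e^{i\theta}z)=e^{-im\theta}/(2\pi)$. We use finitely
many neighborhoods $U$, so all estimates are uniform.

Two kernels can be compared as follows. Let $\delta\geq0$, and suppose that
\[
\Im\psi,\ \Im\psi'\geq2c\delta^2,\qquad\psi-\psi'=O(\delta^3),\qquad b=O(m^s),
\qquad b-b'=O(m^s\delta+m^{s-1}).
\]
The mean value inequality then gives
\begin{equation}\label{e:compare}
\abs{e^{im\psi}b-e^{im\psi'}b'}
\lesssim m^s(m\delta^3+\delta+m^{-1})e^{-2cm\delta^2}
\lesssim m^{s-\frac12}e^{-cm\delta^2}.
\end{equation}
Suppose that $\delta(x,y)$ is at least the distance between the orbits of $x$ and
$y$ under a free action whose orbits have codimension $2s$. Then the integral of the
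right side in either variable is $O(m^{-1/2})$. By Schur's test, it is the kernel of
an operator of norm $O(m^{-1/2})$.

Suppose first that an isomorphism $A$ is given, and define
\[
\rho:L^2_{(0,q)}(X)\to L^2_{(0,q-r)}(Y_G),\qquad
\rho u=m^{-\frac d4}A\tau(Pu)|_Y .
\]
Thus $\sigma_m=\Pi\rho$ on $H^q_{b,m}(X)^G$.

\begin{lemma}\label{l:lower}
For large $m$, $\norm u\lesssim\norm{\rho u}$ for all $u\in H^q_{b,m}(X)^G$.
\end{lemma}

\begin{proof}
Write a point near $Y$ as $x=\exp_p\alpha$, with $p\in Y$ and $\alpha\in J'\ug_p$.
For $y=p+\beta$ near $p$, \eqref{e:jetPsi} and \eqref{e:stokes} give
\[
\Psi(x,y)-\Psi(x,p)-\Psi(p,y)
=\tfrac12d\omega_0(\alpha,\beta)-\tfrac12d\omega_0(\alpha,\beta^g)+O_3=O_3 .
\]
Identify the fibers at $x$ and $p$ by a local frame. We claim that for all $y\in X$,
\begin{equation}\label{e:gauss}
\bigl|P(x,y)-e^{im\Psi(x,p)}\tau_pP(p,y)\bigr|
\lesssim m^{n-\frac d2-\frac12}e^{-cmD_1(x,y)^2}+O(m^{-\infty}).
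\end{equation}
Note that $D_1(x,y)\lesssim\abs\alpha+D_1(p,y)$ and
$\Im\Psi(x,p)\gtrsim\abs\alpha^2$. So both kernels are negligible unless $D_1(x,y)$
is small. The left side of \eqref{e:gauss} does not change when $y$ moves along its
$G\times S^1$-orbit, so we may assume that
$\abs\alpha+\abs\beta\lesssim D_1(x,y)$. Since $\tau_pb_0(p,p)=b_0(p,p)$, the claim
follows from \eqref{e:compare} with $\delta=D_1(x,y)$.

Apply \eqref{e:gauss} to $u=Pu$. The $G\times S^1$-orbits near $Y$ have codimension
$2n-d$, and $P$ is negligible away from $Y$. So $u$ differs by
$O(m^{-1/2})\norm u$ in $L^2$ from a section that is supported near $Y$ and bounded
by $Ce^{-cm\abs\alpha^2}\abs{\tau u(p)}$. Integrating over the $d$ variables
$\alpha$, we get
\[
\norm u\lesssim m^{-\frac d4}\norm{\tau u}_{L^2(Y)}+m^{-\frac12}\norm u
\lesssim\norm{\rho u}+m^{-\frac12}\norm u .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:rho}
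There is a smooth function $h>0$ on $Y_G$ such that
$\rho\rho^*=h\Pi+O(m^{-1/2})$ in operator norm.
\end{lemma}

\begin{proof}
Since $PP^*=P$, the kernel of $\rho\rho^*$ at $(z,z')=(\pi x,\pi y)$ is exactly
\[
m^{-\frac d2}(A\tau)_x\,P(x,y)\,(A\tau)_y^* .
\]
Both this kernel and $\Pi(z,z')$ are negligible unless $\delta=d(S^1z,z')$ is small.
They transform in the same way under $S^1$, so we may assume that
$d(x,y)\lesssim\delta$.

Use \eqref{e:jetPsi} with $p=x$. As $y\in Y$, we have $\beta^\nu=O(\delta^2)$, and so
\[
\Psi(x,y)=\ell(x,y)+iQ(\beta^h)+O(\delta^3).
\]
By Sections~\ref{s:linear} and~\ref{s:ell}, this is the phase of $\Pi$ modulo
$O(\delta^3)$. Both symbols have order $n-d$. On the diagonal, both leading terms are
positive multiples of the projection onto $\hat\cN$. Let $h$ be their ratio. The
$S^1$-orbits in $Y_G$ have codimension $2(n-d)$, so \eqref{e:compare} and Schur's
test finish the proof.
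\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
By Lemma~\ref{l:rho}, $\sigma_m\sigma_m^*=\Pi h\Pi+O(m^{-1/2})$. This is invertible on
$H^{q-r}_{b,m}(Y_G)$ for large $m$, so $\sigma_m$ is onto. The same lemma gives
\[
\norm{(I-\Pi)\rho}^2=\norm{(I-\Pi)\rho\rho^*(I-\Pi)}=O(m^{-1/2}).
\]
Together with Lemma~\ref{l:lower}, this yields
$\norm{\sigma_mu}\geq(c-Cm^{-1/4})\norm u$. So $\sigma_m$ is injective for large $m$.

It remains to prove the equality of dimensions when no $A$ is given. Let $\ug_-$ be
the negative eigenbundle of $R$. The spectral projection of $\cR$ maps
$\ug_-\oplus J\ug_-$ isomorphically onto the negative eigenbundle of $\cR|_E$. Hence
$\cN^-|_Y\cong\det\ug_-\otimes\pi^*\hat\cN$ equivariantly. So an isomorphism $A$
exists on the orientation double cover $\widetilde Y$ of $\ug_-$, and it is odd under
the deck involution $j$.

Let $\Pi$ now be the Szeg\H{o} projection of weight $m$ of the double cover
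$Z=\widetilde Y/G$ of $Y_G$. The operator $\rho$ takes values in odd forms on $Z$.
Lemma~\ref{l:lower} is unchanged. The kernel of $\rho\rho^*$ is odd in $z'$ and
concentrates near $z'\in S^1z\cup S^1jz$, so the proof of Lemma~\ref{l:rho} gives
\[
\rho\rho^*=2h\,\Pi_{\rm odd}+O(m^{-1/2}),\qquad\Pi_{\rm odd}=\tfrac12(I-j^*)\Pi .
\]
The argument above now identifies $H^q_{b,m}(X)^G$ with the odd part of
$H^{q-r}_{b,m}(Z)$. The even part is $H^{q-r}_{b,m}(Y_G)$. Their dimensions differ by
\[
\operatorname{Tr}(j^*\Pi)=\int_Z\operatorname{tr}\Pi(jz,z)\,dz .
\]
Since $S^1$ acts freely on $Y_G$, we have $jz\notin S^1z$. So this integer is
$O(m^{-\infty})$, and it vanishes for large $m$.
\end{proof}

\end{document}
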